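\documentclass[fontsize=11pt, paper=a4, fleqn, numbers=noenddot]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cond}{Condition}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Nod}{\mathcal{N}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
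\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of the convergence of nodal sets in the adiabatic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet Laplacian on a compact fibre bundle $\pi{:}\,M\to B$ whose fibres have relative size $\eps\ll1$ and a constant ground state energy. For $\dim B\leq3$, Lampart proved that the nodal set of a low, non-degenerate eigenfunction converges to the pre-image of the nodal set of an effective eigenfunction $\psi$ on $B$.

We give a short, self-contained proof of his theorem. It uses quasimodes of high order and one rescaled elliptic estimate, in place of super-adiabatic projections and comparison functions. The argument works in every dimension and gives convergence of the eigenfunctions with all derivatives. When zero is a regular value of $\psi$, it follows that the nodal set is ambient isotopic to its limit, for any base and also if $M$ has a boundary.
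\end{abstract}

\section{Introduction}
The nodal set $\Nod(\varphi)$ of an eigenfunction $\varphi$ on a compact manifold $M$ is the closure of its set of interior zeros, and the components of $M\setminus\Nod(\varphi)$ are its nodal domains. Two classical questions, going back to Courant and Payne, are how many nodal domains there are and whether $\Nod(\varphi)$ reaches the boundary.

Both become tractable when $M$ is thin, because the low eigenfunctions are then governed by an equation in fewer variables. This was exploited by Jerison~\cite{Jer} and Grieser and Jerison~\cite{GrJe} for long convex domains, by Freitas and Krej\v{c}i\v{r}\'ik~\cite{FrKr} for tubes around curves, and by Krej\v{c}i\v{r}\'ik and Tu\v{s}ek~\cite{KT} for layers around hypersurfaces of any dimension. Lampart~\cite{La} treated general fibre bundles $\pi{:}\,M\to B$ with $\dim B\leq3$. His proof starts from a $W^1$-approximation of the eigenfunctions, which is supplied by the super-adiabatic theory of Lampart and Teufel~\cite{LT}. He turns it into a uniform approximation by means of local comparison functions and a Sobolev inequality on $B$, and this step restricts the dimension. The isotopy statement for $B=S^1$ takes a further estimate on horizontal derivatives.

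The difficulty in that proof is to pass from integral to pointwise bounds without losing too much in the small parameter $\eps$. In the present paper we avoid it by making the loss irrelevant. A short induction produces approximate eigenfunctions with error $\eps^N$ for any $N$. Ordinary elliptic regularity, which costs a fixed power of $\eps$, then gives convergence with all derivatives. After this, all statements on nodal sets follow from the flow of a single vector field.

The individual tools are not new. Quasimodes of all orders are a classical device for thin domains, see for instance Borisov and Cardone~\cite{BC}. The construction closest to ours is in Grieser's notes~\cite[section 5]{Gr}, which also cover fibre bundles. We correct the error directly instead of solving for a power series, since our metrics need not have an expansion in $\eps$. Lemma~\ref{lem:gap} is a compactness argument of the kind used for waveguides in~\cite{BMT}. Working at the length scale of the fibres in lemma~\ref{lem:reg}, and using vector fields tangent to $\partial M$ in section~\ref{sect:nodal}, are ideas taken from~\cite{La}. The isotopy is obtained by Moser's method~\cite{Mo}. It is an instance of Thom's isotopy theorem, which was applied to nodal sets in~\cite{EP}. For layers and tubes, convergence in higher Sobolev norms was proved by other means in~\cite{KT, Wi}. Our proof relies on none of these papers, only on textbook elliptic and spectral theory.

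\section{Nodal sets in the adiabatic limit}
Let $\pi{:}\,M\to B$ be a smooth fibre bundle over a closed, connected manifold of dimension $d\geq1$. The fibre $F$ is compact and connected, and its boundary may be empty or not. Fix a Riemannian submersion metric $g=g_F+\pi^*g_B$ and put $g_\eps:=g_F+\eps^{-2}\pi^*g_B$. Then $\Delta_{g_\eps}=\Delta_F+\eps^2\Delta_h$, where $\Delta_F$ is the Laplacian of the fibres $F_x=\pi^{-1}(x)$.

We work with real functions and identify a function on $B$ with its pullback to $M$. All norms refer to the fixed metrics $g$ and $g_B$. We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$, $W^k$ for the $L^2$-Sobolev spaces, and $\D$ for the smooth functions on $M$ that vanish on $\partial M$. \emph{For a family of functions or tensors, $f=\Or(\eps^a)$ always means that $\norm{f}_{\Cs^k}\leq C_k\eps^a$ as $\eps\to0$, for every $k$.} Operators on $M$ and on the fibres carry Dirichlet conditions.

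We make the following three assumptions. Remark~\ref{rem:cond} explains how they are contained in those of~\cite{La}.

\begin{cond}\label{cond:const}
The lowest eigenvalue $\Lambda_0$ of $-\Delta_F$ on $F_x$ is the same for all $x\in B$.
\end{cond}

\begin{cond}\label{cond:metric}
The metric on $M$ is $G_\eps=g_F+\eps^{-2}(\pi^*g_B+\eps b_\eps)$, where $b_\eps=\Or(1)$ is a symmetric tensor that annihilates vertical vectors.
\end{cond}

With $\rho:=\vol_{G_\eps}/\vol_{g_\eps}$ we define
\begin{equation*}
 H:=-\rho^{1/2}\Delta_{G_\eps}\rho^{-1/2}-\Lambda_0\,,\qquad
 V_\rho:=\rho^{-1/2}\divg_g\grad_{G_\eps}\rho^{1/2}\,.
\end{equation*}
The operator $H$ is self-adjoint in $L^2(M,g)$ and has discrete spectrum. Its eigenfunctions lie in $\D$, and they differ from those of $-\Delta_{G_\eps}$ by the positive factor $\rho^{1/2}$. Let $\Lambda_\eps(x)$ be the lowest eigenvalue of $-\Delta_F+V_\rho$ on $F_x$, and set $W_\eps:=\eps^{-2}(\Lambda_\eps-\Lambda_0)$.

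\begin{cond}\label{cond:pot}
There is $W\in L^2(B)$, independent of $\eps$, with $\norm{W_\eps-W}\leq C\eps$.
\end{cond}

Denote by $\phi_0$ and $\phi_\eps$ the functions on $M$ that restrict on each fibre to the positive, normalised ground states of $-\Delta_F$ and $-\Delta_F+V_\rho$. The effective operator is
\begin{equation}\label{eq:H0}
 H_0:=-\Delta_{g_B}+V_{\mathrm a}+W\,,\qquad V_{\mathrm a}(x):=-\int_{F_x}\phi_0\,\Delta_h\phi_0\,\vol_{g_F}\,.
\end{equation}
We will see that its potential is smooth. Our result is:

\begin{thm*}
Assume conditions~\ref{cond:const}--\ref{cond:pot}, with $d$ arbitrary, and fix $0<\alpha<1$. Let $\mu$ be a simple eigenvalue of $H_0$ and $\psi$ a normalised eigenfunction. Then the following holds for small $\eps$.
\begin{enumerate}[label=\arabic*)]
\item $H$ has a simple eigenvalue $\lambda=\eps^2\mu+\Or(\eps^3)$, with a normalised eigenfunction $\varphi=\phi_0\psi+\Or(\eps^\alpha)$. In particular $\varphi\to\phi_0\psi$ uniformly.
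\item Suppose that zero is a regular value of $\psi$, which is automatic for $B=S^1$. Then there is a smooth family $(\Phi_t)_{0\leq t\leq1}$ of diffeomorphisms of $M$ with
\begin{equation*}
 \Phi_0=\mathrm{id}\,,\qquad \Phi_1\big(\pi^{-1}\Nod(\psi)\big)=\Nod(\varphi)\,,\qquad \sup_{y,t}\dist_g\big(y,\Phi_t(y)\big)\leq C\eps^\alpha\,.
\end{equation*}
Consequently:
\begin{enumerate}[label=(\alph*)]
\item $\varphi$ and $\psi$ have the same number of nodal domains;
\item $\Nod(\varphi)$ converges to $\pi^{-1}\Nod(\psi)$ in Hausdorff distance;
\item if $\partial M\neq\varnothing$ and $\psi$ has a zero, then $\Nod(\varphi)$ meets $\partial M$;
\item $\Nod(\varphi)$ is a submanifold, smoothly isotopic through embeddings to $\pi^{-1}\Nod(\psi)$. For $B=S^1$ it consists of finitely many copies of $F$.
\end{enumerate}
\end{enumerate}
\end{thm*}

This contains the main theorem of~\cite{La}, where $d\leq3$, (a) is an inequality, and (d) is proved for $B=S^1$ and $\partial M=\varnothing$. The proviso in (c), which is tacit there, only excludes the ground state of $H_0$, for which both nodal sets are empty. The first part is proved in section~\ref{sect:conv} and the second in section~\ref{sect:nodal}. The finer rates of convergence in~\cite{La} are recovered in remark~\ref{rem:rate}.

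\subsection{The perturbed metric and the fibre operator}
By condition~\ref{cond:metric} we have $\rho=1+\Or(\eps)$, and hence $V_\rho=\Or(\eps)$. The dual metric of $G_\eps$ is the sum of that of $g_F$ and $\eps^2h_\eps$, where $h_\eps=h_0+\Or(\eps)$ is the inverse of $\pi^*g_B+\eps b_\eps$ on the horizontal bundle. Note that $\Delta_hf=\divg_g h_0(\ud f,\cdot)$. The product rule gives $H=-\divg_g\grad_{G_\eps}+V_\rho-\Lambda_0$, so
\begin{equation}\label{eq:T}
 T:=\eps^{-2}H=\eps^{-2}K+A\,,
\end{equation}
with
\begin{equation*}
 K:=-\Delta_F+V_\rho-\Lambda_\eps\,,\qquad Af:=-\divg_g h_\eps(\ud f,\cdot)+W_\eps f\,.
\end{equation*}
The operator $K$ acts fibre-wise, and $K(\phi_\eps u)=0$ for every function $u$ on $B$. We put
\begin{equation*}
 (Pf)(x):=\int_{F_x}\phi_\eps f\,\vol_{g_F}\,,
\end{equation*}
so that $f\mapsto\phi_\eps Pf$ is the orthogonal projection to the kernel of $K$. The next lemma is regular perturbation theory on the fibres.

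\begin{lem}\label{lem:fibre}
There is $c>0$ such that for small $\eps$:
\begin{enumerate}[label=(\roman*)]
\item $\langle f,Kf\rangle\geq c\norm{f-\phi_\eps Pf}^2$ for all $f\in\D$;
\item $\phi_0,\phi_\eps\in\D$, $\phi_\eps=\phi_0+\Or(\eps)$ and $\Lambda_\eps=\Lambda_0+\Or(\eps)$;
\item there is a linear map $R{:}\,\Cs^\infty(M)\to\D$ with $KRf=f-\phi_\eps Pf$, such that $f=\Or(\eps^a)$ implies $Rf=\Or(\eps^a)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $F$ is connected, $\Lambda_0$ is simple. The second eigenvalue of $-\Delta_F$ is continuous on $B$, so it is at least $\Lambda_0+4c$ for some $c>0$. Once $\norm{V_\rho}_\infty\leq c$, we have $\abs{\Lambda_\eps-\Lambda_0}\leq c$, and the other eigenvalues of $-\Delta_F+V_\rho$ are at least $\Lambda_0+3c$. This gives (i).

Let $z$ lie on the circle $\Gamma=\{\abs{z-\Lambda_0}=2c\}$. In a local trivialisation, $-\Delta_F-z$ is a family of isomorphisms $W^{k+2}(F)\cap W^1_0(F)\to W^k(F)$ that depends smoothly on $(x,z)$. Adding $V_\rho$ changes this family, and each of its $x$-derivatives, by at most $C\eps$ in norm. Inversion is a smooth map, so the same holds for the inverses $\mathcal R_0(z)=(-\Delta_F-z)^{-1}$ and $\mathcal R_\eps(z)=(-\Delta_F+V_\rho-z)^{-1}$. As $k$ is arbitrary, both map smooth functions on $M$ to smooth functions vanishing on $\partial M$, and $f=\Or(\eps^a)$ implies
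\begin{equation*}
 \mathcal R_0(z)f=\Or(\eps^a)\,,\qquad \mathcal R_\eps(z)f-\mathcal R_0(z)f=\Or(\eps^{a+1})\,,
\end{equation*}
uniformly on $\Gamma$. Now $\phi_\eps$ is the fibre-wise normalisation of $\frac{\ui}{2\pi}\oint_\Gamma\mathcal R_\eps(z)1\,\ud z$, the projection of the constant function to the ground state, and likewise for $\phi_0$. Together with $\Lambda_\eps=P(-\Delta_F+V_\rho)\phi_\eps$ this gives (ii). For (iii) take the reduced resolvent $R=\frac1{2\pi\ui}\oint_\Gamma(z-\Lambda_\eps)^{-1}\mathcal R_\eps(z)\,\ud z$.
\end{proof}

By (ii) we have $W_\eps=\Or(\eps^{-1})$. Interpolating between this bound and condition~\ref{cond:pot} yields $\norm{W_\eps-W_{\eps/2}}_{W^k}\leq C\eps^{1-2k/l}$ for all $l>k$. We take $l$ large and sum along the sequence $2^{-j}\eps$. This shows that $W$ is smooth and
\begin{equation}\label{eq:W}
 W_\eps=W+\Or(\eps^\alpha)\,.
\end{equation}
In particular the coefficients of $A$ are $\Or(1)$.

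It remains to relate $A$ to $H_0$. For $u\in\Cs^\infty(B)$ we have
\begin{equation*}
 \phi_0\Delta_h(\phi_0u)=\divg_g(\phi_0^2\grad_g u)+u\,\phi_0\Delta_h\phi_0\,.
\end{equation*}
The fibre integral of the first term on the right is $\Delta_{g_B}u$. To see this, integrate against a test function on $B$ and use that $\phi_0$ is normalised and vanishes on $\partial M$. Since $\phi_\eps-\phi_0$ and $h_\eps-h_0$ are $\Or(\eps)$, we obtain
\begin{equation}\label{eq:PA}
 PA(\phi_\eps u)=(-\Delta_{g_B}+V_{\mathrm a}+W_\eps)u+\Or(\eps^{a+1})\qquad\text{if }u=\Or(\eps^a)\,.
\end{equation}

\begin{rem}\label{rem:cond}
Condition~\ref{cond:const} is assumed in~\cite{La} in the same form. Condition~\ref{cond:metric} is the assumption of~\cite[section 2.1]{La}, with derivatives taken along $\eps$-independent vector fields. This is how it is used there, for example in the bound $\norm{V_\rho}_{\Cs^k(M,g)}\leq C\eps$.\footnote{Bounds along $g_\eps$-unit vectors alone would make the statement false. On the torus take $\eps=1/n$ and $G_\eps=\ud y^2+\eps^{-2}\rho^2\ud x^2$ with $\log\rho=\frac\eps4\cos(x/\eps-y)$. Second order perturbation theory gives $\Lambda_\eps=-\eps^2/64+\Or(\eps^3)$, so $H_0=-\partial_x^2-1/64$, although $H\geq0$.}

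In~\cite[section 2.2]{La}, $H_0$ is an $\eps$-independent operator that differs from $u\mapsto\eps^{-2}PH(\phi_\eps u)=PA(\phi_\eps u)$ by order $\eps$ in the norm of $\mathscr L(W^2(B),L^2(B))$. By~\eqref{eq:PA}, whose proof does not use condition~\ref{cond:pot}, this forces both that condition (take $u=1$) and the formula~\eqref{eq:H0}. The expanded expression for $V_{\mathrm a}$ in that section has a misprinted overall sign. The formula for $B=S^1$ in~\cite[section 2.5]{La} agrees with~\eqref{eq:H0}.
\end{rem}

\subsection{Adiabatic perturbation theory}
We need two facts about $T$ near $\mu$: it has at most one eigenvalue there, and it has very good approximate eigenfunctions. Fix $\delta>0$ such that $\mu$ is the only eigenvalue of $H_0$ in $I:=[\mu-\delta,\mu+\delta]$.

\begin{lem}\label{lem:gap}
For small $\eps$, $T$ has at most one eigenvalue in $I$, counted with multiplicity.
\end{lem}
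\begin{proof}
Let $f$ be a normalised eigenfunction with eigenvalue $\kappa\in I$, and let $\eps$ tend to zero along a sequence. We show that $f\to\pm\phi_0\psi$ in $L^2$ along a subsequence. This proves the lemma, since two orthogonal families cannot both behave in this way.

By~\eqref{eq:T},
\begin{equation*}
 \eps^{-2}\langle f,Kf\rangle+\int_Mh_\eps(\ud f,\ud f)\vol_g=\kappa-\langle f,W_\eps f\rangle\leq C\,.
\end{equation*}
Both terms on the left are non-negative. The first controls the vertical derivatives of $f$, because $K=-\Delta_F+\Or(1)$, and the second controls the horizontal ones. So $f$ is bounded in $W^1(M)$. By Rellich's theorem we may assume that $f$ converges in $L^2(M)$, and also that $\kappa\to\kappa_0\in I$. Then $Pf$ converges to some $u\in L^2(B)$. Lemma~\ref{lem:fibre}(i) gives $\norm{f-\phi_\eps Pf}\leq C\eps$, so $f\to\phi_0u$ and $\norm u=1$.

For $\zeta\in\Cs^\infty(B)$ we have $T(\phi_\eps\zeta)=A(\phi_\eps\zeta)=\Or(1)$, and therefore
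\begin{equation*}
 \kappa\langle Pf,\zeta\rangle=\langle f,A(\phi_\eps\zeta)\rangle=\langle Pf,PA(\phi_\eps\zeta)\rangle+\Or(\eps)\,.
\end{equation*}
By~\eqref{eq:W} and~\eqref{eq:PA} the limit of this equation is $\kappa_0\langle u,\zeta\rangle=\langle u,H_0\zeta\rangle$. Hence $u$ is an eigenfunction of $H_0$ with eigenvalue in $I$, that is $u=\pm\psi$.
\end{proof}

\begin{lem}\label{lem:quasi}
For every $N$ there are $v\in\D$ and $\kappa\in\R$, depending on $\eps$, with
\begin{equation}\label{eq:quasi}
 v=\phi_0\psi+\Or(\eps^\alpha)\,,\qquad\kappa=\mu+\Or(\eps^\alpha)\,,\qquad(T-\kappa)v=\Or(\eps^N)\,.
\end{equation}
Moreover $\dist(\mu,\sigma(T))\leq C\eps$.
\end{lem}
\begin{proof}
For $u\in\Cs^\infty(B)$ and $r\in\Cs^\infty(M)$, both $\Or(\eps^a)$, define
\begin{equation*}
 w(u,r):=\phi_\eps u+\eps^2R\big(r-A(\phi_\eps u)\big)\in\D\,.
\end{equation*}
Then $w(u,r)=\phi_\eps u+\Or(\eps^{a+2})$, and by lemma~\ref{lem:fibre}(iii)
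\begin{align*}
 \eps^{-2}Kw(u,r)&=r-A(\phi_\eps u)-\phi_\eps Pr+\phi_\eps PA(\phi_\eps u)\,,\\
 Aw(u,r)&=A(\phi_\eps u)+\Or(\eps^{a+2})\,.
\end{align*}
Adding these and using~\eqref{eq:PA} gives
\begin{equation}\label{eq:key}
 (T-\mu)w(u,r)=r+\phi_\eps\big((H_0-\mu)u-Pr+(W_\eps-W)u\big)+\Or(\eps^{a+1})\,.
\end{equation}
\begin{enumerate}[label=\arabic*)]
\item Start with $v:=w(\psi,0)$ and $\kappa:=\mu$. By~\eqref{eq:key},
\begin{equation*}
 (T-\mu)v=\phi_\eps(W_\eps-W)\psi+\Or(\eps)\,.
\end{equation*}
This is $\Or(\eps^\alpha)$, so~\eqref{eq:quasi} holds with $N=\alpha$. Its $L^2$-norm is at most $C\eps$ by condition~\ref{cond:pot}, and $\norm v\to1$. Hence $\dist(\mu,\sigma(T))\leq C\eps$.
\item Suppose that~\eqref{eq:quasi} holds with $N=a\geq\alpha$. Put $r:=(T-\kappa)v$ and $s:=\langle\psi,Pr\rangle$. Since $\mu$ is simple, there is a unique $u\perp\psi$ with
\begin{equation*}
 (H_0-\mu)u=Pr-s\psi\,.
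\end{equation*}
We have $s=\Or(\eps^a)$, and $u=\Or(\eps^a)$ by elliptic regularity for the fixed operator $H_0$. For $w:=w(u,r)=\Or(\eps^a)$, equations~\eqref{eq:key} and~\eqref{eq:W} give $(T-\mu)w=r-s\phi_\eps\psi+\Or(\eps^{a+\alpha})$. Therefore
\begin{equation*}
 (T-\kappa-s)(v-w)=s(\phi_\eps\psi-v)+(\kappa+s-\mu)w+\Or(\eps^{a+\alpha})=\Or(\eps^{a+\alpha})\,.
\end{equation*}
\end{enumerate}
So the pair $(v-w,\kappa+s)$ satisfies~\eqref{eq:quasi} with $N=a+\alpha$, and finitely many steps reach any $N$.
\end{proof}

\subsection{A regularity lemma}
In the following estimate it only matters that the loss is a power of $\eps$. Let $m:=\dim M$.

\begin{lem}\label{lem:reg}
For every $k$ there is $C$ such that, for small $\eps$, $\abs\lambda\leq1$ and $f\in\D$,
\begin{equation*}
 \norm f_{\Cs^k}\leq C\eps^{-k}\Big(\eps^{-d/2}\norm f+\norm{(H-\lambda)f}_{\Cs^{k+m}}\Big)\,.
\end{equation*}
\end{lem}
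\begin{proof}
Cover $B$ by finitely many compact sets, each contained in a coordinate chart over which $M$ is trivial. For $x_0$ in one of these sets substitute $x=x_0+\eps\xi$, and let $\Omega_r:=\{\abs\xi<r\}\times F$. The horizontal lift of $\partial_{x^i}$ has the form $\partial_{x^i}+Y_i$ with $Y_i$ vertical, and $\eps(\partial_{x^i}+Y_i)=\partial_{\xi^i}+\eps Y_i$. By~\eqref{eq:T} we thus have on $\Omega_2$
\begin{equation*}
 H=-\Delta_{F_{x_0}}-g_B^{ij}(x_0)\,\partial_{\xi^i}\partial_{\xi^j}-\Lambda_0+E\,,
\end{equation*}
where $E$ is of second order and its coefficients are $\Or(\eps)$ in the variables of $\Omega_2$. So $H-\lambda$ is elliptic on $\Omega_2$, with ellipticity constant and bounds on all derivatives of the coefficients that are uniform in $\eps$, $x_0$ and $\lambda$. Since $f$ vanishes on $\{\abs\xi<2\}\times\partial F$, the local interior and boundary estimates (see~\cite[section 6.3]{Ev}) give
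\begin{equation*}
 \norm f_{W^{j+2}(\Omega_1)}\leq C_j\big(\norm f_{L^2(\Omega_2)}+\norm{(H-\lambda)f}_{W^j(\Omega_2)}\big)\,,
\end{equation*}
with $C_j$ depending only on $j$ and these uniform bounds. For $j=k+m$ the left hand side controls $\norm f_{\Cs^k(\Omega_1)}$ by Sobolev embedding. Now return to the variable $x$. Each derivative on the left costs at most $\eps^{-1}$, the $L^2$-norm costs $\eps^{-d/2}$, and the last term is at most $C\norm{(H-\lambda)f}_{\Cs^j(M)}$.
\end{proof}

\subsection{Smooth convergence of eigenfunctions}\label{sect:conv}
\begin{proof}[Proof of part 1) of the theorem]
By lemmas~\ref{lem:gap} and~\ref{lem:quasi}, $T$ has exactly one eigenvalue $\kappa_*$ in $I$. It is simple and $\kappa_*=\mu+\Or(\eps)$. Set $\lambda:=\eps^2\kappa_*$ and let $\varphi$ be a normalised eigenfunction with $\langle\varphi,\phi_0\psi\rangle\geq0$.

Given $k$, take $v$ and $\kappa$ from lemma~\ref{lem:quasi} with $N=k+d+1$, and put $f:=v-\langle\varphi,v\rangle\varphi\in\D$. For small $\eps$, all eigenvalues of $T$ other than $\kappa_*$ are at distance at least $\delta/2$ from $\kappa$. The spectral theorem thus gives
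\begin{equation*}
 \abs{\kappa-\kappa_*}\leq C\eps^N\,,\qquad\norm f\leq C\eps^N\,.
\end{equation*}
Hence $(H-\lambda)f=\eps^2(T-\kappa_*)v=\Or(\eps^N)$, and lemma~\ref{lem:reg} shows that $\norm f_{\Cs^k}\leq C\eps$. Finally $\abs{\langle\varphi,v\rangle}=\norm{v-f}=1+\Or(\eps^\alpha)$, and $\langle\varphi,v\rangle$ is positive by our choice of sign. Therefore $\varphi=(v-f)/\langle\varphi,v\rangle$ satisfies $\norm{\varphi-\phi_0\psi}_{\Cs^k}\leq C\eps^\alpha$.
\end{proof}

\subsection{Isotopy of the nodal sets}\label{sect:nodal}
We first divide out the zeros that are due to the boundary condition. The function $\phi_0$ is positive in the interior of $M$. By Hopf's lemma~\cite[lemma 3.4]{GT}, applied on each fibre, $\ud\phi_0\neq0$ on $\partial M$. Near a boundary point we can thus use $\tau=\phi_0$ as a coordinate, and every $f\in\D$ satisfies $f(\tau,y)/\tau=\int_0^1(\partial_\tau f)(\theta\tau,y)\,\ud\theta$. So $f/\phi_0$ is smooth on $M$, with $\norm{f/\phi_0}_{\Cs^k}\leq C\norm f_{\Cs^{k+1}}$. Applied to $\varphi-\phi_0\psi$ this gives
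\begin{equation}\label{eq:q}
 q:=\varphi/\phi_0=\psi+\Or(\eps^\alpha)\,.
\end{equation}

\begin{prop}\label{prop:iso}
Let zero be a regular value of $\psi$. If $q\in\Cs^\infty(M)$ is sufficiently close to $\psi$ in $\Cs^1(M)$, there is a smooth family of diffeomorphisms $\Phi_t$ of $M$ with $\Phi_0=\mathrm{id}$, $\Phi_1(\pi^{-1}\Nod(\psi))=q^{-1}(0)$ and $\dist_g(y,\Phi_t(y))\leq C\norm{q-\psi}_\infty$.
\end{prop}
\begin{proof}
Choose $c>0$ such that $\ud\psi\neq0$ wherever $\abs\psi\leq2c$. On the set $\{\ud\psi\neq0\}\subset M$ there is a vector field $X$, tangent to $\partial M$, with $X\psi=1$. Indeed, $(\grad\psi/\abs{\grad\psi}^2,0)$ has these properties in any local trivialisation, and a partition of unity preserves them. Let $\chi\in\Cs^\infty(M)$ be supported in $\{\abs\psi<2c\}$ and equal to one on $\{\abs\psi\leq c\}$.

Put $q_t:=\psi+t(q-\psi)$ for $0\leq t\leq1$. If $q$ is close enough to $\psi$, then $\abs{q-\psi}<c$ on $M$ and $Xq_t\geq\frac12$ on $\supp\chi$. The vector field
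\begin{equation*}
 Z_t:=-\chi\,\frac{q-\psi}{Xq_t}\,X
\end{equation*}
is then smooth, tangent to $\partial M$ and bounded by $C\norm{q-\psi}_\infty$. Its flow $\Phi_t$ exists for $0\leq t\leq1$, obeys the stated bound, and satisfies
\begin{equation*}
 \tfrac{\ud}{\ud t}\,q_t\big(\Phi_t(y)\big)=\big((1-\chi)(q-\psi)\big)\big(\Phi_t(y)\big)\,.
\end{equation*}
All zeros of $q_t$ lie in the open set $\{\abs\psi<c\}$, where $1-\chi$ vanishes. For each $y$, the set of $t$ with $q_t(\Phi_t(y))=0$ is therefore open and closed in $[0,1]$. So $\psi(y)=0$ if and only if $q(\Phi_1(y))=0$.
\end{proof}

\begin{proof}[Proof of part 2) of the theorem]
If $B=S^1$, then $\psi\neq0$ solves a linear ordinary differential equation of second order, so $\psi$ and $\psi'$ have no common zero.

By~\eqref{eq:q}, proposition~\ref{prop:iso} applies to $q=\varphi/\phi_0$ for small $\eps$. The functions $\varphi$ and $q$ have the same interior zeros. The set $\pi^{-1}\Nod(\psi)$ is the closure of its part in $M\setminus\partial M$, so the same is true of its image $q^{-1}(0)$ under $\Phi_1$. Hence $\Nod(\varphi)=q^{-1}(0)=\Phi_1(\pi^{-1}\Nod(\psi))$.

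Now (a) holds because $\Phi_1$ maps $\pi^{-1}(B\setminus\Nod(\psi))$ onto $M\setminus\Nod(\varphi)$ and $F$ is connected. Statement (b) follows from the bound on $\dist_g(y,\Phi_1(y))$, and (c) from $\Phi_1(\partial M)=\partial M$. The isotopy in (d) is the restriction of $\Phi_t$ to $\pi^{-1}\Nod(\psi)$, and for $B=S^1$ this set is a finite union of fibres.
\end{proof}

\begin{rem}\label{rem:rate}
The restriction $\alpha<1$ enters only through~\eqref{eq:W}. If $W_\eps=W+\Or(\eps)$, as happens when $b_\eps$ is smooth in $\eps$ up to $\eps=0$, the proof works with $\alpha=1$.

For $d\leq3$ the uniform rate is $\eps$ in any case. Take $\alpha=\frac12$. In lemma~\ref{lem:quasi} the first correction is $\phi_0u+\Or(\eps)$, with $\norm u_{W^2(B)}\leq C\norm r\leq C\eps$, and all later corrections are $\Or(\eps)$. Then $\norm v=1+\Or(\eps)$, and the same proof gives $\varphi/\phi_0=\psi-u+\Or(\eps)$. Since $W^2(B)\subset\Cs^0(B)$, we obtain $\norm{\varphi/\phi_0-\psi}_\infty\leq C\eps$. By proposition~\ref{prop:iso} the Hausdorff distance in (b) is then at most $C\eps$. The corresponding rates in~\cite{La} are $\eps$, $\eps\sqrt{\log\eps^{-1}}$ and $\sqrt\eps$ for $d=1,2,3$.
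\end{rem}

\end{document}
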